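\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\Zsp}{\operatorname{Zsp}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\title{A Short Route from Exact Structures to Purity}
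\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18G25, 18E20, 16D70, 16G10}
\keywords{Exact structure, purity, definable subcategory, Ziegler spectrum, endofinite module}

\begin{abstract}
Schlegel classified the exact structures on the finitely presented objects of a locally finitely presented category with products by definable subcategories and by closed sets of the Ziegler spectrum, using an embedding into a Grothendieck category. We give short proofs of the embedding theorem and of the classification. No earlier classification of exact structures is needed. As an application, we recover the correspondence between endofinite modules over an Artin algebra and certain maximal exact structures.
\end{abstract}

\maketitle

\section*{Introduction}

An additive category can carry many exact structures in the sense of Quillen \cite{Quillen}. They lie between the split structure and a largest one $\cE_\top$, whose existence is due to Rump \cite{Rump}. Suppose that the category is $\fp\cA$, the subcategory of finitely presented objects of a locally finitely presented category $\cA$ with products. Schlegel \cite{Schlegel} discovered that its exact structures can then be read off from the theory of purity of $\cA$, as developed by Crawley-Boevey \cite{CB}, Herzog \cite{Herzog} and Krause \cite{Krause97,Krause98}. In this note we simplify the proof.

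The result comes in two parts. An exact structure $\cE$ on $\fp\cA$ determines a localisation $\bP_\cE(\cA)$ of the purity category of $\cA$ and a canonical functor $\ev_\cE\colon\cA\to\bP_\cE(\cA)$, see Section 2.

\medskip\noindent
\textbf{Theorem A.} (Theorem \ref{embed}) \textit{For every exact structure $\cE$ on $\fp\cA$, the functor $\ev_\cE$ is fully faithful, preserves filtered colimits and cokernels, and has an extension-closed essential image.}
\medskip

Thus $\cA$ inherits an exact structure $\bar\cE$. Write $\cX_\cE$ for the class of fp-$\bar\cE$-injective objects and $\cU_\cE$ for the set of isomorphism classes of indecomposable $\bar\cE$-injective objects.

\medskip\noindent
\textbf{Theorem B.} (Theorem \ref{main}) \textit{The maps $\cE\mapsto\cX_\cE$ and $\cE\mapsto\cU_\cE$ are bijections from the exact structures on $\fp\cA$ to the definable subcategories of $\cA$ containing $\cX_{\cE_\top}$ and to the closed sets of the Ziegler spectrum containing $\cU_{\cE_\top}$, respectively.}
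\medskip

The proof in \cite{Schlegel} starts from Enomoto's classification of exact structures \cite{Enomoto} and a duality between effaceable functors. It establishes Theorem A for finitely presented objects first, and then transfers it to $\cA$ through the local coherence of $\bP_\cE(\cA)$ and a separate lemma on extensions of filtered colimits. Sauter \cite{Sauter} has a version of Theorem B that does not require products, a generality we do not pursue. Her proof also relies on Enomoto's classification, and it takes $\bar\cE$ and the existence of enough injectives from Positselski \cite{Positselski}.

We use none of these results. The main change is to construct injective copresentations \emph{before} the embedding. A direct argument shows that every morphism in $\cA$ which $\ev_\cE$ sends to a monomorphism is a filtered colimit of $\cE$-monomorphisms (Lemma \ref{colim}). So each $X\in\cA$ starts a filtered colimit $X\to Q\to X'$ of $\cE$-exact sequences such that $Q$ becomes injective in $\bP_\cE(\cA)$. This one sequence gives full faithfulness and closure under extensions for all of $\cA$. The statement of Lemma \ref{colim} is essentially \cite[Lemma 2.11]{Schlegel}, where it is deduced from Theorem A. For Theorem B we write down the inverse map.

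The remaining ideas have known sources. Lemma \ref{serre} adapts the classical argument that effaceable functors form a Serre subcategory, see \cite[Appendix A]{Keller} and \cite{Enomoto}. Lemma \ref{inj} rests on a purity observation that also appears in \cite[Section 2]{Sauter}. Lemma \ref{sub} is a standard construction, compare \cite{DRSS} and \cite[Section 5]{Buehler}, which is used for the inverse map in \cite{Sauter} as well. We prove all of these lemmas. The results we quote for Theorems A and B are general facts about exact categories, purity and localisation, and are listed in Section 1.

In the last section, which is not needed for the above, we deduce \cite[Theorem C]{Schlegel}. The argument bypasses Krause's description of endofinite modules by maximal Serre subcategories \cite[Proposition 6.23]{Krause01}.

\medskip\noindent
\textbf{Theorem C.} (Theorem \ref{endo}) \textit{Over an Artin algebra $\Lambda$, the non-injective indecomposable endofinite modules correspond bijectively to the maximal exact structures $\cE$ on $\fmod\Lambda$ that admit an almost $\cE$-exact sequence. The generic modules correspond to those $\cE$ which contain all almost split sequences.}

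\section{Preliminaries}

Throughout, $\cA$ is a locally finitely presented additive category with products and $\cC=\fp\cA$. The category $\cC$ is essentially small, idempotent complete and has weak cokernels.

\subsection{Exact structures.} We follow \cite{Buehler}. An \emph{exact structure} $\cE$ is an isomorphism-closed class of kernel-cokernel pairs, called \emph{$\cE$-exact sequences}. Their first and second morphisms are the \emph{$\cE$-monomorphisms} and \emph{$\cE$-epimorphisms}. Both classes must contain the identities and be closed under composition. Moreover, push-outs of $\cE$-monomorphisms and pull-backs of $\cE$-epimorphisms must exist and be of the same kind. Since $\cC$ is idempotent complete, every exact structure on $\cC$ has the following cancellation property \cite[Proposition 7.6]{Buehler}.
\begin{itemize}
\item[(C)] If $hf$ is an $\cE$-monomorphism, then so is $f$.
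\end{itemize}

\subsection{Filtered colimits of morphisms.} The category of morphisms in $\cA$ is locally finitely presented, and its finitely presented objects are the morphisms in $\cC$, see for example \cite[Proposition 1.1]{Positselski}. So a morphism $u$ in $\cA$ is the filtered colimit of all $f\to u$ with $f$ in $\cC$. By cofinality we have the following criterion for a class $\Sigma$ of morphisms in $\cC$.
\begin{itemize}
\item[(F)] If every $f\to u$ with $f$ in $\cC$ factors through a member of $\Sigma$, then $u$ is a filtered colimit of members of $\Sigma$.
\end{itemize}

\subsection{The purity category.} Let $\fp(\cC,\Ab)$ be the abelian category of finitely presented functors $\cC\to\Ab$. The left exact functors $\fp(\cC,\Ab)\to\Ab$ form the \emph{purity category} $\bP=\bP(\cA)$. It is a locally coherent Grothendieck category with $\fp\bP\simeq\fp(\cC,\Ab)^{\mathrm{op}}$. Evaluation is a fully faithful functor $\cA\to\bP$, which we treat as an inclusion. It has the following properties, see \cite[Section 3]{CB} or \cite[Section 12.1]{Krause22}.
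\begin{itemize}
\item[(P1)] Filtered colimits in $\cA$, and the cokernels that exist in $\cC$ or in $\cA$, are preserved by the inclusion into $\bP$.
\item[(P2)] We have $\cC\subseteq\fp\bP$, and each object of $\fp\bP$ embeds into an object of $\cC$.
\item[(P3)] We have $\Ext^1_\bP(K,X)=0$ for $K\in\fp\bP$ and $X\in\cA$. Hence morphisms to $X$ extend along monomorphisms of $\fp\bP$.
\item[(P4)] A sequence in $\cA$ is pure-exact if and only if it is short exact in $\bP$. The injective objects of $\bP$ are the pure-injective objects of $\cA$.
\end{itemize}
For a morphism $f$ in $\cC$ let $K_f$ be its kernel in $\bP$. This object corresponds to the functor $\coker\Hom(f,-)$. By (P2) every object of $\fp\bP$ is isomorphic to some $K_f$, and by (P3)
\begin{equation}\label{defect}
\Hom(K_f,X)\cong\coker\Hom(f,X)\qquad\text{for }X\in\cA.
\end{equation}

\subsection{Localisation.} Let $\cS$ be a Serre subcategory of $\fp\bP$. The filtered colimits of objects in $\cS$ form a hereditary torsion class $\cT$ with $\cT\cap\fp\bP=\cS$, and $F\in\bP$ is torsion-free if and only if $\Hom(\cS,F)=0$, see \cite[Section 2]{Herzog} or \cite[Section 2]{Krause97}. The quotient $\bP/\cT$ is a Grothendieck category. The quotient functor $q$ is exact, preserves colimits and annihilates precisely $\cT$. We need two general facts about such quotients \cite[Chapitre III]{Gabriel}.
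\begin{itemize}
\item[(L1)] Every $F\in\bP$ admits a morphism $F\to Q$ with torsion kernel, where $Q$ is torsion-free and injective.
\item[(L2)] If $Q$ is torsion-free and injective, then $qQ$ is injective and the map $\Hom(F,Q)\to\Hom(qF,qQ)$ is bijective for all $F\in\bP$.
\end{itemize}

\subsection{Definable subcategories.} Given $\cX\subseteq\cA$, call a morphism $f$ in $\cC$ \emph{$\cX$-extending} if $\Hom(f,X)$ is surjective for all $X\in\cX$. The subcategory $\cX$ is \emph{definable} if, for some class $\Sigma$ of morphisms in $\cC$, it consists of all $X$ such that $\Hom(f,X)$ is surjective for $f\in\Sigma$. One may then take for $\Sigma$ the class of all $\cX$-extending morphisms.

For a Serre subcategory $\cS\subseteq\fp\bP$ let $\cS^\perp$ be the class of torsion-free objects in $\cA$. By \eqref{defect} it is definable, and
\begin{equation}\label{detect}
f\text{ is }\cS^\perp\text{-extending}\iff K_f\in\cS.
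\end{equation}
Indeed, if $K_f\notin\cS$, then the morphism $K_f\to Q$ from (L1) is non-zero.

The \emph{Ziegler spectrum} $\Zsp\cA$ is the set of isomorphism classes of indecomposable pure-injective objects. Its closed sets are the sets $\Zsp\cA\cap\cX$ with $\cX$ definable. The following is due to Herzog \cite[Theorem 3.8]{Herzog} and Krause \cite[Theorem 4.2]{Krause97}, see also \cite{Krause98}.
\begin{itemize}
\item[(Z)] The map $\cX\mapsto\Zsp\cA\cap\cX$ is an isomorphism of posets from the definable subcategories to the closed sets.
\end{itemize}

\section{From exact structures to the embedding}

Fix an exact structure $\cE$ on $\cC$. Let $\cS_\cE\subseteq\fp\bP$ consist of the objects isomorphic to $K_f$ for an $\cE$-monomorphism $f$.

\begin{lem}\label{serre}
The class $\cS_\cE$ is a Serre subcategory of $\fp\bP$. A morphism $f$ in $\cC$ is an $\cE$-monomorphism if and only if $K_f\in\cS_\cE$.
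\end{lem}

\begin{proof}
Call $K\in\fp\bP$ \emph{effaceable} if for each $a\colon K\to D$ with $D\in\cC$ there is an $\cE$-monomorphism $i\colon D\to D'$ with $ia=0$. This property passes to quotients, and by (P3) to subobjects in $\fp\bP$. It passes to extensions because $\cE$-monomorphisms compose: first annihilate the subobject, then the morphism induced on the quotient. So it suffices to show that $f\colon A\to B$ is an $\cE$-monomorphism if and only if $K_f$ is effaceable.

Let $f$ be an $\cE$-monomorphism and $a\colon K_f\to D$. Extend $a$ to $A$ and let $i$ be the push-out of $f$ along this extension. Then $ia=0$. Conversely, suppose that an $\cE$-monomorphism $i\colon A\to A'$ vanishes on $K_f$. The induced morphism $A/K_f\to A'$ extends to $B$, so $i$ factors through $f$. Now apply (C).
\end{proof}

We apply Section 1.4 to $\cS_\cE$ and denote the torsion class by $\cT_\cE$. As in \cite{Schlegel}, set $\bP_\cE(\cA)=\bP/\cT_\cE$ and let $\ev_\cE\colon X\mapsto\bar X$ be the restriction of $q$ to $\cA$.

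Write $\varinjlim\cE$ for the class of sequences in $\cA$ that are filtered colimits of $\cE$-exact sequences. Such a sequence $X\to Y\to Z$ has two immediate properties.
\begin{itemize}
\item[(a)] The sequence $0\to\bar X\to\bar Y\to\bar Z\to0$ is exact.
\item[(b)] The sequence $0\to\Hom(W,X)\to\Hom(W,Y)\to\Hom(W,Z)$ is exact for every $W\in\cA$.
\end{itemize}
For an $\cE$-exact sequence, (a) holds by (P1) and the definition of $\cS_\cE$, and it passes to filtered colimits. Property (b) holds for $W\in\cC$ since filtered colimits of abelian groups are exact, and then for all $W$ since limits are left exact.

\begin{lem}\label{colim}
Let $u\colon X\to Y$ be a morphism in $\cA$ whose kernel in $\bP$ is torsion. Then $u$ is the first morphism of a sequence in $\varinjlim\cE$.
\end{lem}

\begin{proof}
Consider $f\colon A\to B$ in $\cC$ and morphisms $a\colon A\to X$, $b\colon B\to Y$ with $ua=bf$. The induced morphism $K_f\to\ker u$ factors through an object of $\cS_\cE$, since $K_f$ is finitely presented. Hence $a$ vanishes on a finitely presented subobject $N\subseteq K_f$ with $K_f/N\in\cS_\cE$.

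Embed $A/N$ into some $A'\in\cC$ and extend $A/N\to X$ to $a'\colon A'\to X$. Let $P$ be the push-out of $A'\leftarrow A\to B$ in $\fp\bP$. Embed $P$ into some $B'\in\cC$ and extend the morphism $P\to Y$ given by $ua'$ and $b$ to $B'$. Then $(a,b)\colon f\to u$ factors through the composite $f'\colon A'\to P\to B'$.

As $P$ is a push-out in an abelian category, the kernel of $f'$ is the image of $K_f$ in $A'$, which is $K_f/N$. So $f'$ is an $\cE$-monomorphism by Lemma \ref{serre}. By (F), $u$ is a filtered colimit of $\cE$-monomorphisms. Adjoining their cokernels gives the required sequence.
\end{proof}

\begin{thm}\label{embed}
The functor $\ev_\cE\colon\cA\to\bP_\cE(\cA)$ is fully faithful and preserves filtered colimits and cokernels. Its essential image is closed under extensions.
\end{thm}

\begin{proof}
Filtered colimits and cokernels are preserved by (P1) and by $q$. Let $X,Z\in\cA$. By (L1), (P4) and Lemma \ref{colim} there is a sequence
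\[
\delta\colon\quad X\longrightarrow Q\longrightarrow X'
\]
in $\varinjlim\cE$ with $Q$ torsion-free and injective in $\bP$. By (a) and (b) the commutative diagram
\[
\begin{tikzcd}[column sep=small]
0\arrow[r]&\Hom(Z,X)\arrow[r]\arrow[d]&\Hom(Z,Q)\arrow[r]\arrow[d]&\Hom(Z,X')\arrow[d]\\
0\arrow[r]&\Hom(\bar Z,\bar X)\arrow[r]&\Hom(\bar Z,\bar Q)\arrow[r]&\Hom(\bar Z,\bar X')
\end{tikzcd}
\]
has exact rows. The middle map is bijective by (L2), so the left map is injective. Since $X$ was arbitrary, the right map is injective too, and therefore the left map is bijective. Thus $\ev_\cE$ is fully faithful. In particular, its essential image is closed under filtered colimits.

Now let $0\to\bar X\to E\to\bar Z\to0$ be exact. As $\bar Q$ is injective, this sequence is a pull-back of the image of $\delta$. So $E\cong\bar Q\times_{\bar X'}\bar Z$ for some $h\colon Z\to X'$. Filtered colimits commute with pull-backs in $\bP_\cE(\cA)$, so we may assume that $Z\in\cC$. Write $\delta$ as a filtered colimit of $\cE$-exact sequences $A_i\to B_i\to C_i$. Then $h$ factors through some $C_{i_0}$, and taking the colimit over the indices under $i_0$ gives
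\[
E\cong\varinjlim\,\bar B_i\times_{\bar C_i}\bar Z.
\]
Pulling back in $\cC$ along $Z\to C_i$ yields an $\cE$-exact sequence $A_i\to P_i\to Z$. By (a) both this sequence and $A_i\to B_i\to C_i$ become short exact, whence $\bar P_i\cong\bar B_i\times_{\bar C_i}\bar Z$. So $E$ is a filtered colimit of objects in the essential image and belongs to it.
\end{proof}

Consequently, the sequences in $\cA$ that become short exact in $\bP_\cE(\cA)$ form an exact structure $\bar\cE$, see \cite[Lemma 10.20]{Buehler}. It restricts to $\cE$ on $\cC$ by Lemma \ref{serre}. The following shows that it is also the exact structure used in \cite{Positselski,Sauter}.

\begin{coro}\label{same}
We have $\bar\cE=\varinjlim\cE$, and $\cA$ has enough $\bar\cE$-injectives.
\end{coro}

\begin{proof}
One inclusion is (a). If $X\to Y\to Z$ is $\bar\cE$-exact, then Lemma \ref{colim} completes $X\to Y$ to a sequence in $\varinjlim\cE$. Both sequences are kernel-cokernel pairs, so they are isomorphic. The sequences $\delta$ above provide enough injectives.
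\end{proof}

\section{Classification of exact structures}

An object $X\in\cA$ is \emph{$\bar\cE$-injective} if every $\bar\cE$-exact sequence $X\to Y\to Z$ splits, and \emph{fp-$\bar\cE$-injective} if this holds whenever $Z\in\cC$. We first identify the classes $\cX_\cE$ and $\cU_\cE$ from the introduction.

\begin{lem}\label{inj}
We have $\cX_\cE=\cS_\cE^\perp$ and $\cU_\cE=\Zsp\cA\cap\cX_\cE$.
\end{lem}

\begin{proof}
Let $X\in\cX_\cE$ and let $A\to B\to C$ be $\cE$-exact. The push-out of this sequence along any $A\to X$ splits, so $A\to X$ extends to $B$. Hence $X\in\cS_\cE^\perp$ by \eqref{defect}.

Let $X\in\cS_\cE^\perp$ and let $X\to Y\to Z$ be $\bar\cE$-exact. The kernel of $X\to Y$ in $\bP$ is a torsion subobject of $X$, hence zero. With (P1) it follows that the sequence is short exact in $\bP$. It splits if $Z\in\cC$, by (P3), and it splits if $X$ is pure-injective, by (P4). Finally, pure-exact sequences are $\bar\cE$-exact by (P4), so every $\bar\cE$-injective object is pure-injective.
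\end{proof}

For $\cX\subseteq\cA$ let $\cE(\cX)$ be the class of $\cE_\top$-exact sequences whose first morphism is $\cX$-extending.

\begin{lem}\label{sub}
The class $\cE(\cX)$ is an exact structure on $\cC$.
\end{lem}

\begin{proof}
The $\cX$-extending morphisms include the split monomorphisms and are closed under composition and push-outs. If $hf$ is $\cX$-extending, then so is $f$. This settles the pull-back axiom, since pulling back a sequence replaces its first morphism $hf$ by such a factor $f$.

Only the composition of $\cE(\cX)$-epimorphisms remains. Let $g\colon B\to C$ and $g'\colon C\to D$ be two of them, with kernels $f\colon A\to B$ and $f'\colon A'\to C$. The kernel $k\colon N\to B$ of $g'g$ is the pull-back of $f'$ along $g$. So there is an $\cE_\top$-exact sequence $A\xrightarrow{j}N\xrightarrow{p}A'$ with $kj=f$ and $gk=f'p$. Given $x\colon N\to X$ with $X\in\cX$, choose $y$ with $yf=xj$. Then $x-yk=x'p$ for some $x'$. Choose $y'$ with $y'f'=x'$. Now $x=(y+y'g)k$, so $k$ is $\cX$-extending.
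\end{proof}

\begin{thm}\label{main}
The maps $\cE\mapsto\cX_\cE$ and $\cE\mapsto\cU_\cE$ are order-reversing bijections from the exact structures on $\cC$ to, respectively,
\begin{itemize}
\item[\rm(1)] the definable subcategories of $\cA$ that contain $\cX_{\cE_\top}$, and
\item[\rm(2)] the closed sets of $\Zsp\cA$ that contain $\cU_{\cE_\top}$.
\end{itemize}
Their inverses are $\cX\mapsto\cE(\cX)$ and $\cU\mapsto\cE(\cU)$.
\end{thm}

\begin{proof}
By Lemma \ref{inj} the class $\cX_\cE$ is definable and contains $\cX_{\cE_\top}$. By \eqref{detect} and Lemma \ref{serre},
\[
f\text{ is }\cX_\cE\text{-extending}\iff f\text{ is an }\cE\text{-monomorphism}.\tag{$\ast$}
\]
Hence $\cE(\cX_\cE)=\cE$.

Let $\cX$ be definable and contain $\cX_{\cE_\top}$. By $(\ast)$ for $\cE_\top$, every $\cX$-extending morphism is an $\cE_\top$-monomorphism. So the $\cE(\cX)$-monomorphisms are all the $\cX$-extending morphisms. These define $\cX$, and Lemma \ref{inj} gives $\cX_{\cE(\cX)}=\cX$. This proves (1).

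Part (2) follows from (1), (Z) and Lemma \ref{inj}. For its inverse, note that a single morphism $f$ defines a definable subcategory, which by (Z) contains $\cX_\cE$ as soon as it contains $\cU_\cE$. Thus $\cE(\cU_\cE)=\cE(\cX_\cE)=\cE$.
\end{proof}

The form of Enomoto's classification that serves as input in \cite[Corollary 2.3]{Schlegel} is now a consequence.

\begin{coro}\label{eno}
The map $\cE\mapsto\cS_\cE$ is an isomorphism of posets from the exact structures on $\cC$ to the Serre subcategories of $\fp\bP$ contained in $\cS_{\cE_\top}$.
\end{coro}

\begin{proof}
It is an embedding of posets by Lemma \ref{serre}. If $\cS\subseteq\cS_{\cE_\top}$, then $\cS^\perp=\cS_\cE^\perp$ for some $\cE$ by Theorem \ref{main}, and $\cS=\cS_\cE$ by \eqref{detect}.
\end{proof}

\section{Endofinite modules over an Artin algebra}

Let $\Lambda$ be an Artin algebra, $\cA=\Mod\Lambda$ and $\cC=\fmod\Lambda$. Here $\cE_\top$ consists of all short exact sequences, and $\cX_{\cE_\top}$ is the class of injective modules by Baer's criterion. A module $M$ is \emph{endofinite} if it has finite length over $\End M$. An indecomposable endofinite module is a closed point of $\Zsp\cA$ \cite[Theorem 5.1.12]{Prest}. It is \emph{generic} if it has infinite length over $\Lambda$. We write $\cE_M=\cE(\{M\})$, and call $\cE$ \emph{maximal} if it is maximal among the exact structures different from $\cE_\top$.

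Following \cite{Schlegel}, a short exact sequence with first morphism $f\colon A\to B$ is \emph{almost $\cE$-exact} if it is not $\cE$-exact and, for each $z\colon A\to D$ in $\cC$, either $(f,z)\colon A\to B\oplus D$ or the push-out of $f$ along $z$ is an $\cE$-monomorphism. (A weak push-out gives the same condition, by (C).) In $\bP$ these two morphisms have kernels $N=K_f\cap K_z$ and $K_f/N$, and by (P2) every finitely presented $N\subseteq K_f$ occurs. By Lemma \ref{serre} the condition therefore reads:
\begin{itemize}
\item[$(\dagger)$] $K_f\notin\cS_\cE$, and for each finitely presented $N\subseteq K_f$ either $N$ or $K_f/N$ lies in $\cS_\cE$.
\end{itemize}

\begin{thm}\label{endo}
The map $M\mapsto\cE_M$ is a bijection from the isomorphism classes of non-injective indecomposable endofinite modules to the maximal exact structures $\cE$ on $\fmod\Lambda$ that admit an almost $\cE$-exact sequence. Such a module $M$ is generic if and only if all almost split sequences are $\cE_M$-exact.
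\end{thm}

\begin{proof}
For a module $M$ and $K\in\fp\bP$ let $\ell(K)\le\infty$ be the length of $\Hom(K,M)$ over $\End M$. By (P3), $\ell$ is additive on short exact sequences. Moreover, $\cS_{\cE_M}$ consists of the $K\in\cS_{\cE_\top}$ with $\ell(K)=0$.

Let $M$ be indecomposable, endofinite and not injective. Then $\cE_M$ corresponds to the closed set $\cU_{\cE_\top}\cup\{M\}$. By Theorem \ref{main} it is maximal and determines $M$. The function $\ell$ is finite by \eqref{defect}. Choose a monomorphism $f$ in $\cC$ with $\ell(K_f)$ positive and minimal. Since $\cS_{\cE_\top}$ is a Serre subcategory, additivity of $\ell$ gives $(\dagger)$.

Conversely, let $\cE$ be maximal and let the monomorphism $f$ satisfy $(\dagger)$. As $\cE=\cE(\cU_\cE)$, there is $M\in\cU_\cE$ with $\Hom(K_f,M)\neq0$. Then $M$ is not injective and $\cE\subseteq\cE_M\neq\cE_\top$, so $\cE=\cE_M$. We must show that $M$ is endofinite.

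Let $x\colon K_f\to M$ be non-zero. If $N\subseteq\ker x$ is finitely presented, then $K_f/N\notin\cS_\cE$ and so $N\in\cS_\cE$. Thus $\ker x$ is torsion. Since $M$ is torsion-free and injective in $\bP$, every morphism $K_f\to M$ factors through $x$. Hence $\ell(K_f)=1$. The objects $K\in\cS_{\cE_\top}$ with $\ell(K)<\infty$ therefore form a Serre subcategory strictly containing $\cS_\cE$. By Corollary \ref{eno} it equals $\cS_{\cE_\top}$.

Now let $\iota\colon S\to I$ be the injective envelope of a simple module. Every morphism $I\to M$ vanishes on $S$, for otherwise $I$ would be a direct summand of $M$. So $\Hom(S,M)\cong\Hom(K_\iota,M)$ has finite length over $\End M$. Induction along a composition series of $\Lambda$ shows the same for $\Hom(\Lambda,M)\cong M$.

Finally, if $M$ has finite length, then the almost split sequence starting in $M$ is not $\cE_M$-exact. Let $M$ be generic and let $f\colon A\to B$ start an almost split sequence. A morphism $x\colon A\to M$ is not a split monomorphism. As $A$ is pure-injective, $x$ is not a pure monomorphism either. Hence $A\to M'$ fails to be a split monomorphism for some finite length submodule $M'\subseteq M$ containing $x(A)$. It follows that $x$ factors through $f$.
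\end{proof}

\end{document}
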